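\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:enriched}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\oHom}{\overline{Hom}}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\Ba}{\mathrm{B}}
\newcommand{\dgCat}{\mathsf{dgCat}}
\newcommand{\Coa}{\mathsf{ptdCoa}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\act}{\mathbin{\widetilde{\otimes}}}
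\newcommand{\pp}{\mathbin{\square}}

\begin{document}
\title{A short proof of enriched Koszul duality for dg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holstein and Lazarev proved that pointed curved coalgebras over a field form a closed monoidal model category, that the cobar construction is monoidal up to quasi-equivalence, and that dg categories form a model category enriched over these coalgebras. We give a short proof of all three statements. It contains two computations: a splitting of the Maurer--Cartan equation, and a matching of words in the cobar construction of a tensor product. Cofree resolutions, the Eilenberg--Zilber theorem and the reduction to the uncurved case are no longer needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Small dg categories carry both Tabuada's model structure \cite{Tab} and a closed monoidal structure. They do not form a monoidal model category, because cofibrant objects are not closed under tensor products, so a derived internal hom has to be found by other means. To\"en \cite{Toen} built one from bimodules. Canonaco, Ornaghi and Stellari \cite{COS} proved Kontsevich's claim that it is given by $A_\infty$-functors; see also Shoikhet's twisted tensor product \cite{Sho}.

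Holstein and Lazarev approached the problem from the Koszul dual side. In \cite{HL1} they constructed a Quillen equivalence $\Omega:\Coa^*\rightleftarrows\dgCat':\Ba$ between pointed curved coalgebras and dg categories. In \cite{HL2} they showed that coalgebras have the compatibility which dg categories lack. Our aim is a short proof of their theorem.

\begin{introA}
The tensor product makes $\Coa^*$ a closed symmetric monoidal model category.
\end{introA}

We also prove the statements that accompany it in \cite{HL2}. The internal hom into a bar construction is the bar construction of a Maurer--Cartan category (Theorem \ref{thm:closed}), the functor $\Omega$ is monoidal up to quasi-equivalence (Lemma \ref{lem:words}), and coalgebras act on dg categories:

\begin{introB}
The model category $\dgCat'$ is enriched, tensored and cotensored over $\Coa^*$, and the tensor is a left Quillen bifunctor.
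\end{introB}

The formula for the derived internal hom of dg categories follows (Corollary \ref{cor:hom}). Like \cite{HL2}, we start from the Quillen equivalence of \cite{HL1}. No result of \cite{HL2} is assumed.

The proof in \cite{HL2} has two laborious steps, and we replace both. First, the internal hom is constructed there for targets that are bar constructions, and then extended along cofree resolutions. This takes two comonadic adjunctions and an identification of cofree coalgebras with bar constructions. A remark in \cite[Section 4]{HL2} suggests checking instead that $\otimes$ preserves colimits, without carrying this out. We observe that no colimit has to be computed: preservation follows from the exponential law for Maurer--Cartan categories, because $\Omega$ reflects isomorphisms.

Second, one needs the map $\Omega(C\otimes E)\to\Omega C\otimes\Omega E$ to be a quasi-equivalence. In \cite{HL2} it is identified, for uncurved coalgebras, with the dual of the Eilenberg--Zilber map, and curvature is then removed using the coradical filtration. We show instead that the map is an isomorphism on an evident subcomplex, and that the remaining words cancel in pairs. The curvature does not affect the cancellation, so all cases are treated at once.

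This map goes back to Milgram \cite[Theorem 7.4]{Mil}. For coaugmented chain coalgebras, Hess, Parent and Scott \cite[Theorem A.1]{HPS} made it part of a strong deformation retraction by constructing an explicit homotopy. Cancelling words in pairs is the method of algebraic Morse theory \cite{Sko,JW}, and Romero and Sergeraert \cite{RS} used such a matching for the Eilenberg--Zilber theorem itself. Our argument uses the idea but none of these theorems.

Several ingredients are taken over from \cite{HL2}: the Maurer--Cartan category, the decomposition behind Lemma \ref{lem:exp}, the plan of deducing the pushout-product axiom from Milgram's map, and the use of free dg categories and generating cofibrations in Theorem \ref{thm:enriched}. The enrichment of algebras over coalgebras by convolution is studied in \cite{AJ}, and one-object relatives of the theorems appear in \cite{Eur,BL}.

\subsection{Outline}
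The rest of this section fixes notation and states what we use from \cite{HL1}. Section \ref{sec:conv} proves the exponential law and Section \ref{sec:closed} deduces that $\Coa^*$ is closed. Section \ref{sec:model} contains the matching of words and the main theorem. Section \ref{sec:enriched} treats the enrichment. Comparisons with \cite{HL2} refer to its arXiv version of November 2022. We do not revisit its Morita variant or its applications to mapping spaces and Hochschild cohomology.

\subsection{Notation and conventions}
We work over a field $\kk$, with cohomological gradings and the Koszul sign rule. In a category $D$ we write $D(x,y)$ for the morphisms from $y$ to $x$, so that composition is a map $D(x,y)\otimes D(y,z)\to D(x,z)$.

Let $\zero$ be the dg category with one object and only the zero morphism. The full subcategory $\dgCat'\subset\dgCat$ consists of $\zero$ and the small dg categories in which no identity is zero. It is a model category with the weak equivalences (quasi-equivalences) and fibrations of $\dgCat$, and it has the same homotopy category \cite{HL1}.

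A \emph{curved coalgebra} is a graded coalgebra $(C,\Delta,\epsilon)$ with a coderivation $d$ of degree $1$ and a functional $h$ of degree $2$. These are required to satisfy
\begin{equation}\label{eq:curved}
\partial^2\phi=[h,\phi],\qquad \partial h=0
\end{equation}
in the dual algebra, where $\partial\phi=-(-1)^{|\phi|}\phi d$. A morphism $(u,a):C\to C'$ consists of a map $u$ of graded coalgebras and a functional $a$ of degree $1$ on $C$ such that
\begin{equation}\label{eq:morphism}
(\partial\phi)u=\partial(\phi u)+[a,\phi u],\qquad h'u=h+\partial a+a^2
\end{equation}
for all functionals $\phi$ on $C'$. Composition is $(v,b)(u,a)=(vu,bu+a)$. If $u$ is bijective then $(u,a)$ has the inverse $(u^{-1},-au^{-1})$.

In a \emph{pointed} curved coalgebra the coradical $C_0$ is spanned by a set $\Ob C$ of grouplike elements, $dC_0=0$, and we are given a coalgebra retraction $\pi:C\to C_0$ with $\pi d=0$. Put $\overline C=\ker\pi$. The two coactions of $C_0$ split $C$ into $d$-stable summands $C(x,y)$ for $x,y\in\Ob C$, and $h$ vanishes on those with $x\ne y$. For $c\in\overline C(x,y)$ we have
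\[
\Delta c=x\otimes c+c\otimes y+\sum c'\otimes c'',
\]
where $c'\in\overline C(x,z)$ and $c''\in\overline C(z,y)$ for various $z$. A morphism of pointed curved coalgebras is a morphism $(u,a)$ such that $u$ commutes with the retractions and $a$ vanishes on $C(x,y)$ unless $ux=uy$. This defines the category $\Coa$, whose initial object is $0$. Adjoining a final object $*$ gives $\Coa^*$.

The tensor product $C\otimes E$ has coderivation $d\otimes1+1\otimes d$, curvature $h\otimes\epsilon+\epsilon\otimes h$ and retraction $\pi\otimes\pi$. On morphisms,
\[
(u,a)\otimes(v,b)=(u\otimes v,\ a\otimes\epsilon+\epsilon\otimes b).
\]
We set $C\otimes *=*\otimes C=*$ for $C\neq0$, and $0\otimes *=*\otimes0=0$. The exception is forced, since a left adjoint preserves the initial object. As $0$ receives maps only from itself and $*$ maps only to itself, this is a symmetric monoidal structure on $\Coa^*$ with unit $\kk$. In $\dgCat'$ we use the same rule, with $\emptyset$ and $\zero$ in place of $0$ and $*$.

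\subsection{Categorical Koszul duality}
The \emph{cobar construction} $\Omega C$ has objects $\Ob C$. As a graded category it is free on $\overline C[-1]$. We write $[c]$ for the generator given by $c\in\overline C$ and call it a \emph{letter}. The differential and the action on morphisms are
\begin{equation}\label{eq:cobar}
\begin{split}
d[c]&=-h(c)\id-[dc]-\sum(-1)^{|c'|}[c'][c''],\\
\Omega(u,a)[c]&=[uc]+a(c)\id .
\end{split}
\end{equation}
One also puts $\Omega *=\zero$.

\begin{theorem}[{\cite[Section 3]{HL1}}]\label{thm:koszul}
The category $\Coa^*$ is locally presentable. It has a model structure whose weak equivalences are the maps that $\Omega$ sends to quasi-equivalences, and whose cofibrations are the injections, meaning $\id_*$ and the maps $(u,a)$ with $u$ injective. The functor $\Omega:\Coa^*\to\dgCat'$ has a right adjoint $\Ba$, and the adjunction is a Quillen equivalence.
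\end{theorem}

\begin{rem}
We have described the cofibrations as in \cite{HL2}. The arXiv version of \cite{HL1} also lists $0\to *$. This map has to be left out for $\Omega$ to be left Quillen, since $\emptyset\to\zero$ does not lift against the acyclic fibration $\kk\langle t\rangle\to\zero$, where $dt=1$. The point has no bearing on the pushout-product axiom: the pushout-product of $0\to *$ with any map is an identity or $0\to *$ again.
\end{rem}

\section{Convolution and the exponential law}\label{sec:conv}

Let $C\in\Coa$, and let $D$ be a graded category with a derivation $d$ of degree $1$. The \emph{convolution category} $\{C,D\}$ has as objects the maps $f:\Ob C\to\Ob D$. Its graded spaces of morphisms are
\[
\{C,D\}(f,g)=\prod_{x,y\in\Ob C}\Hom_\kk\bigl(C(x,y),D(fx,gy)\bigr).
\]
Composition is $\phi\psi=\mu(\phi\otimes\psi)\Delta$, where $\mu$ is composition in $D$, and $\partial\phi=d\phi-(-1)^{|\phi|}\phi d$ is a derivation.

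If a functional $\lambda$ on $C$ vanishes on $C(x,y)$ whenever $fx\ne fy$, we also write $\lambda$ for the endomorphism $c\mapsto\lambda(c)\id$ of $f$. In particular $\epsilon$ is the identity of $f$. Equations \eqref{eq:curved} and \eqref{eq:morphism} express identities between structure maps of coalgebras, so they remain true in $\{C,D\}$ for every dg category $D$.

\begin{defi}
Let $D\in\dgCat'$. The objects of the \emph{Maurer--Cartan category} $\MC(C,D)$ are the pairs $(f,\tau)$, where $\tau\in\{C,D\}(f,f)$ has degree $1$ and
\[
\tau|_{C_0}=0,\qquad h+\partial\tau+\tau^2=0.
\]
The hom complex for two objects $(f,\tau)$ and $(f',\tau')$ is $\{C,D\}(f,f')$ with the differential
\[
\phi\mapsto\partial\phi+\tau\phi-(-1)^{|\phi|}\phi\tau'.
\]
We put $\MC(*,\zero)=\zero$, and $\MC(*,D)=\emptyset$ for $D\ne\zero$.
\end{defi}

This is the category denoted $\overline{\MC}\{C,D\}$ in \cite{HL2}. Its differential squares to zero by \eqref{eq:curved}. It equals $\zero$ if $C=0$ or $D=\zero$, and otherwise has no zero identity, so it lies in $\dgCat'$. It is covariant in $D$. By \eqref{eq:morphism} it is contravariant in $C$, with $(u,a)$ acting by $(f,\tau)\mapsto(fu,\tau u+a)$ and $\phi\mapsto\phi u$. Sending a dg functor $F$ to the map $\tau(c)=F[c]$ gives, by \eqref{eq:cobar}, a natural bijection
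\begin{equation}\label{eq:objects}
\Hom(\Omega C,D)\cong\Ob\MC(C,D).
\end{equation}

\begin{lem}\label{lem:exp}
For $C,E\in\Coa^*$ and $D\in\dgCat'$ there is a natural isomorphism of dg categories
\[
\MC(C\otimes E,D)\cong\MC(C,\MC(E,D)).
\]
\end{lem}

\begin{proof}
Suppose first that $C,E\ne *$. The rule $\phi(c)(e)=\phi(c\otimes e)$ identifies $\{C\otimes E,D\}$ with $\{C,\{E,D\}\}$, compatibly with composition and with $\partial$. Write an endomorphism $\theta$ of degree $1$ in this category as $\sigma+\tau$, where $\sigma$ vanishes on $\overline C$ and $\tau$ vanishes on $C_0$. Thus $\sigma$ is a family of endomorphisms $\sigma_x$ in $\{E,D\}$, indexed by $x\in\Ob C$. The map $\theta$ vanishes on $C_0\otimes E_0$ exactly when every $\sigma_x$ vanishes on $E_0$.

The Maurer--Cartan equation for $\theta$ reads
\[
(\epsilon\otimes h+\partial\sigma+\sigma^2)+(h\otimes\epsilon+\partial\tau+\sigma\tau+\tau\sigma+\tau^2)=0.
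\]
The first bracket vanishes on $\overline C$ and the second on $C_0$, so the equation holds if and only if both are zero. The first is zero precisely when each $\sigma_x$ is an object of $\MC(E,D)$. Given two such families $\sigma,\sigma'$ and $c\in C(x,y)$, we have
\[
(\sigma\phi)(c)=\sigma_x\,\phi(c),\qquad(\phi\sigma')(c)=(-1)^{|c|}\phi(c)\,\sigma'_y.
\]
Hence the derivation of $\{C,\MC(E,D)\}$ is $\widetilde\partial\phi=\partial\phi+\sigma\phi-(-1)^{|\phi|}\phi\sigma'$. The second bracket is therefore $h+\widetilde\partial\tau+\tau^2$, which identifies the objects on the two sides. The hom complexes agree as well, since twisting $\partial$ by $\theta,\theta'$ is the same as twisting $\widetilde\partial$ by $\tau,\tau'$. On both sides, morphisms $(u,a)$ and $(v,b)$ of the two coalgebras replace $\sigma_x$ by $\sigma_{ux}v+b$ and $\tau(c)$ by $\tau(uc)v+a(c)\id$. This gives naturality in $C$ and $E$, and naturality in $D$ is clear.

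Now let $C$ or $E$ be $*$. Both sides are $\zero$ if the other factor is $0$ or if $D=\zero$, and both are $\emptyset$ otherwise. The remaining naturality squares commute because $\emptyset$ and $\zero$ have at most one map to any object of $\dgCat'$.
\end{proof}

Passing to objects and using \eqref{eq:objects}, we obtain natural bijections
\begin{equation}\label{eq:adj}
\Hom(\Omega(C\otimes E),D)\cong\Hom(\Omega C,\MC(E,D))\cong\Hom(C,\Ba\MC(E,D)).
\end{equation}

\section{The internal hom of coalgebras}\label{sec:closed}

\begin{lem}\label{lem:reflect}
The functor $\Omega$ reflects isomorphisms.
\end{lem}

\begin{proof}
Only $*$ is sent to $\zero$, so it suffices to consider a map $(u,a):C\to C'$ in $\Coa$ with $\Omega(u,a)$ invertible. Then $u$ is bijective on objects, so $a$ vanishes on $C(x,y)$ for $x\neq y$. Thus $[c]\mapsto[c]-a(c)\id$ is an automorphism of the graded category $\Omega C$. Following it by $\Omega(u,a)$ gives the functor $[c]\mapsto[uc]$. This functor is invertible and preserves the length of words, so it is bijective on letters. Hence $u$ is bijective and $(u,a)$ is invertible.
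\end{proof}

\begin{theorem}\label{thm:closed}
The symmetric monoidal category $\Coa^*$ is closed. Its internal hom satisfies $\uHom(E,\Ba D)\cong\Ba\MC(E,D)$, naturally in $E$ and $D$.
\end{theorem}

\begin{proof}
For a small diagram $(C_i)$ consider the canonical map
\[
\kappa:\colim(C_i\otimes E)\to(\colim C_i)\otimes E.
\]
Since $\Omega$ preserves colimits, \eqref{eq:adj} identifies $\Hom(\Omega\kappa,D)$ with the bijection
\[
\Hom(\colim C_i,\Ba\MC(E,D))\to\lim\Hom(C_i,\Ba\MC(E,D)).
\]
This holds for all $D$, so $\Omega\kappa$ is invertible, and so is $\kappa$ by Lemma \ref{lem:reflect}. A colimit-preserving functor between locally presentable categories has a right adjoint \cite{AR}. Thus $-\otimes E$ has a right adjoint $\uHom(E,-)$. By \eqref{eq:adj}, both $\uHom(E,\Ba D)$ and $\Ba\MC(E,D)$ represent $\Hom(-\otimes E,\Ba D)$.
\end{proof}

\section{The monoidal model structure}\label{sec:model}

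Let $C,E\in\Coa$. The letters of $\Omega(C\otimes E)$ come in three \emph{types} $X,Y,Z$, according to the decomposition
\[
\overline{C\otimes E}=\underbrace{\overline C\otimes E_0}_{X}\ \oplus\ \underbrace{C_0\otimes\overline E}_{Y}\ \oplus\ \underbrace{\overline C\otimes\overline E}_{Z}.
\]
The type of a word is the sequence of the types of its letters. Each hom space of $\Omega(C\otimes E)$ is a direct sum indexed by types.

A letter of type $X$ is differentiated as in $\Omega C$, so its differential involves no letters of other types. The same holds for $Y$ and $\Omega E$. For $c\in\overline C(x,y)$ and $e\in\overline E(s,t)$, formula \eqref{eq:cobar} gives
\begin{equation}\label{eq:dz}
\begin{split}
d[c\otimes e]={}&-(-1)^{|c|}[c\otimes s][y\otimes e]-(-1)^{(|c|+1)|e|}[x\otimes e][c\otimes t]\\
&+\text{terms of types }Z,\ XZ,\ YZ,\ ZX,\ ZY,\ ZZ.
\end{split}
\end{equation}
The first two terms have types $XY$ and $YX$. There is no constant term, since the curvature vanishes on $\overline C\otimes\overline E$.

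Define $M:\Omega(C\otimes E)\to\Omega C\otimes\Omega E$ to be the identity on objects, with
\[
M[c\otimes s]=[c]\otimes\id_s,\qquad M[x\otimes e]=\id_x\otimes[e],\qquad M[c\otimes e]=0.
\]
The images of the first two terms of \eqref{eq:dz} cancel and the other terms are killed, so $M$ is a dg functor. The functor $\Omega((u,a)\otimes(v,b))$ acts as $\Omega(u,a)$ on letters of type $X$, acts as $\Omega(v,b)$ on those of type $Y$, and preserves type $Z$. Hence $M$ is natural. The formulas on letters also show that $M$ is compatible with associativity, symmetry and the unit $\Omega\kk=\kk$. If $C$ or $E$ is $*$, we let $M$ be the identity of $\zero$ or of $\emptyset$.

\begin{lem}\label{lem:words}
The dg functor $M$ is a quasi-equivalence.
\end{lem}

\begin{proof}
We may assume $C,E\neq *$. Fix a hom complex $H$ of $\Omega(C\otimes E)$. Call the types $X^pY^q$ with $p,q\ge0$ \emph{normal}. The words of normal type span a subcomplex $N\subset H$, and $M$ maps $N$ isomorphically onto the corresponding hom complex of $\Omega C\otimes\Omega E$. It remains to show that $H/N$ is acyclic.

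In a type that is not normal, the longest normal initial segment is either followed by $Z$, or ends in $Y$ and is followed by $X$. So the type has exactly one of the forms
\[
n\,Z\,w\qquad\text{or}\qquad n\,YX\,w,
\]
where $n$ is normal, $w$ is arbitrary, and both are uniquely determined. Let $U$ and $W$ be spanned by the words of the first and the second form respectively, so that $H=N\oplus U\oplus W$. We claim that the component $\delta:U\to W$ of the differential is bijective.

Take a word of type $nZw$. Differentiating a letter to the left or right of the displayed $Z$ gives an element of $U$. So do the terms of \eqref{eq:dz} that begin with $Z$, and so does the term $YZ$, because $nY$ is normal. Modulo $U$, only terms of the types
\[
n\,YX\,w,\qquad n\,XY\,w,\qquad n\,XZ\,w
\]
remain. The first replaces $[c\otimes e]$ by $\pm[x\otimes e][c\otimes t]$, and thus defines an isomorphism $r:U\to W$. The other two types have the same length as the first and precede it in the lexicographic order with $X<Y<Z$. Hence $\delta r^{-1}-\id_W$ preserves length and strictly lowers type. There are finitely many types of each length, so this operator is locally nilpotent. The claim follows.

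Now take a cycle in $H/N=U\oplus W$. Since $\delta$ is surjective, we may subtract a boundary and assume that the cycle lies in $U$. Since $\delta$ is injective, it is then zero.
\end{proof}

\begin{theorem}\label{thm:main}
The tensor product makes $\Coa^*$ a closed symmetric monoidal model category.
\end{theorem}

\begin{proof}
The monoidal structure is closed by Theorem \ref{thm:closed} and its unit $\kk$ is cofibrant. We must check the pushout-product axiom for cofibrations $i:C\to C'$ and $j:E\to E'$. There is nothing to prove if one of them is $\id_*$. The image of a morphism $(u,a)$ is stable under $\pi$, and under $d$ by \eqref{eq:morphism}, and an injection is an isomorphism onto its image. So we may assume that $i$ and $j$ are inclusions of subcoalgebras with $a=0$.

The subcoalgebras $C\otimes E'$ and $C'\otimes E$ of $C'\otimes E'$ meet in $C\otimes E$. Their sum $P$ is therefore their pushout as a vector space. It is also the pushout in $\Coa^*$, because the conditions for a pair $(u,a)$ defined on $P$ to be a morphism can be checked on the two subcoalgebras separately. Thus the pushout-product $i\pp j$ is the inclusion $P\subset C'\otimes E'$, which is a cofibration.

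Suppose that one of the two maps, say $i$, is a weak equivalence. By the K\"unneth formula, tensoring with a dg category preserves quasi-equivalences. Lemma \ref{lem:words} then shows that $i\otimes E$ and $i\otimes E'$ are acyclic cofibrations. So is $C\otimes E'\to P$, being a pushout of $i\otimes E$. Its composite with $i\pp j$ is $i\otimes E'$, so $i\pp j$ is a weak equivalence by two-out-of-three.
\end{proof}

\section{Enrichment of dg categories}\label{sec:enriched}

We use the following formal fact \cite{JK}. If a closed symmetric monoidal category acts on a category, and the action has a right adjoint in each variable, then the two adjoints are the hom objects and the cotensors of an enrichment whose tensor is the action.

\begin{theorem}\label{thm:enriched}
The model category $\dgCat'$ is enriched, tensored and cotensored over $\Coa^*$, and the tensor is a left Quillen bifunctor. The cotensor of $D$ by $C$ is $\MC(C,D)$. The tensor $\act$ and the enriched hom $\oHom$ satisfy
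\[
\Omega E\act C\cong\Omega(E\otimes C),\qquad\oHom(\Omega E,D)\cong\Ba\MC(E,D).
\]
\end{theorem}

\begin{proof}
The free dg category on a dg quiver $V$ is a cobar construction: take $\overline E=V[1]$ with zero reduced coproduct and zero curvature. Every $A\in\dgCat'$ is a coequalizer of such categories. Indeed, let $F$ be free on the quiver underlying $A$, let $F'$ be free on the kernel of $F\to A$, and take the two functors $F'\to F$ that send a generator to itself and to zero.

Consider the set $\Hom(A,\MC(C,D))$. For $A=\Omega E$, it follows from \eqref{eq:adj} and symmetry that it is represented by $\Omega(E\otimes C)$ as a functor of $D$, and by $\Ba\MC(E,D)$ as a functor of $C$. For general $A$ it is an equalizer of representable functors in either variable, and so is again representable. This defines $\act$ and $\oHom$, with
\[
\Hom(A\act C,D)\cong\Hom(A,\MC(C,D))\cong\Hom(C,\oHom(A,D)).
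\]
We have $\MC(\kk,D)=D$, and the isomorphism of Lemma \ref{lem:exp} is the identity when one factor is $\kk$. It is also associative. For three factors $C,E,G$, both ways of applying it curry the morphisms, and both split a Maurer--Cartan element into its restrictions to $\overline C\otimes E\otimes G$, $C_0\otimes\overline E\otimes G$ and $C_0\otimes E_0\otimes\overline G$. By adjunction $\act$ is an action, and we obtain the enrichment.

Let $i:C\to C'$ be a cofibration and $p:D\to D'$ a fibration. By \cite[Lemma 4.2.2]{Hov} it remains to show that
\[
q:\MC(C',D)\to\MC(C,D)\times_{\MC(C,D')}\MC(C',D')
\]
is a fibration, acyclic if $i$ or $p$ is. Let $j$ be a cofibration of coalgebras. By \eqref{eq:adj}, $\Omega j$ has the left lifting property against $q$ if and only if $\Omega(j\pp i)$ has it against $p$. By Theorems \ref{thm:koszul} and \ref{thm:main}, this holds whenever one of $i,j,p$ is acyclic. So it suffices to see that Tabuada's generating cofibrations and generating acyclic cofibrations \cite{Tab} have the form $\Omega j$ with $j$ injective.

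All but one of them are obtained by applying the free functor to an inclusion of dg quivers. The exception is $\kk\to\mathcal K$, where $\mathcal K$ has two objects and is free as a graded category on $f,g,r_1,r_2,r_{12}$, with
\[
df=dg=0,\quad dr_1=gf-1,\quad dr_2=fg-1,\quad dr_{12}=fr_1-r_2f.
\]
Read \eqref{eq:cobar} backwards: the quadratic terms define a coproduct and the constant terms a curvature. The axioms of a curved coalgebra are the components of $d^2=0$ of each word length. This coalgebra is pointed because each differential involves only earlier generators. Its cobar construction is $\mathcal K$, and $\kk\to\mathcal K$ comes from the inclusion of a grouplike element.
\end{proof}

\begin{cor}\label{cor:hom}
The functor $\Omega$ induces an equivalence $\mathrm{Ho}(\Coa^*)\simeq\mathrm{Ho}(\dgCat)$ of closed symmetric monoidal categories. For $D,D'\in\dgCat'$ with $D\neq\zero$, the internal hom of $\mathrm{Ho}(\dgCat)$ is
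\[
R\uHom(D,D')\simeq\MC(\Ba D,D').
\]
\end{cor}

\begin{proof}
The equivalence of Theorem \ref{thm:koszul} is strong symmetric monoidal by Lemma \ref{lem:words}. Its source is closed by Theorem \ref{thm:main}, so its target is closed and it preserves internal homs. Since $\Ba D$ is cofibrant and $\Ba D'$ is fibrant, Theorem \ref{thm:closed} gives
\[
R\uHom(D,D')\simeq\Omega\uHom(\Ba D,\Ba D')\cong\Omega\Ba\MC(\Ba D,D')\simeq\MC(\Ba D,D').\qedhere
\]
\end{proof}

\begin{rem}
The objects of $\MC(\Ba D,D')$ are the strictly unital $A_\infty$-functors from $D$ to $D'$. As pointed out in \cite{HL2}, the corollary is therefore Kontsevich's description of the derived internal hom. For $D=\zero$ one first replaces $D$ by the quasi-equivalent algebra $\kk\langle t\rangle$ with $dt=1$.
\end{rem}

\end{document}
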